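\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\La}{{\rm La}}
\newcommand{\nchn}{\binom{n}{\lfloor \frac{n}{2}\rfloor}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}
\title{A converse to the partite representation theorem\\ for posets of height two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\La(n,P)$ be the maximum size of a family of subsets of $[n]$ with no
weak copy of the poset $P$. Lu showed that $\La(n,P)=(1+o(1))\nchn$
whenever $P$ has height $2$ and has a partite representation. We prove the
converse, with a uniform gap, for the incidence posets of blow-ups of
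uniform hypergraphs: such a poset either has a partite representation or
satisfies $\La(n,P)>1.22\nchn$ for large $n$. The two cases can be told
apart in polynomial time. For arbitrary posets of height $2$, we prove that
it is NP-hard even to distinguish $\La(n,P)=(1+o(1))\nchn$ from
$\La(n,P)=(2+o(1))\nchn$.
\end{abstract}

\section{Introduction}

A {\em copy} of a finite poset $P$ in a family $\F\subseteq 2^{[n]}$ is an
injection $\psi\colon P\to\F$ with $\psi(p)\subset\psi(q)$ whenever $p<q$.
A family with no copy of $P$ is {\em $P$-free}, and $\La(n,P)$ denotes the
maximum size of such a family. Sperner's theorem \cite{Spe} is the case of
the two-element chain.

If $P$ has height $2$, then
\begin{equation}\label{eq:range}
\nchn\le \La(n,P)\le (2+o(1))\nchn .
\end{equation}
The lower bound comes from a middle level, and the upper bound is due to
De~Bonis and Katona \cite{DebKat}. For which $P$ is the lower bound
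asymptotically correct? A conjecture of Bukh \cite{Buk} and Griggs and Lu
\cite{GriLu} predicted that this happens whenever $P$ fits into two
consecutive levels of some Boolean lattice. Griggs and Lu confirmed this
for trees and for the vertex--edge incidence posets of bipartite graphs. Lu
\cite{Lu} then found a general sufficient condition, adapted from work of
Conlon \cite{Conlon} on the hypercube.

To state it, let $H$ be a $k$-uniform hypergraph, or {\em $k$-graph}. We
always assume that $k\ge2$ and that $H$ has an edge. The {\em incidence
poset} $P(H)$ consists of the edges of $H$ and their $(k-1)$-subsets,
ordered by inclusion. For example, the incidence poset of the cycle $C_m$
is the crown $\Oh_{2m}$. A poset of height $2$ has a {\em partite
representation} if it has a copy in $P(H)$ for some $k$ and some
$k$-partite $k$-graph $H$.

\begin{theorem}[Lu \cite{Lu}]\label{lu}
Every poset $P$ of height $2$ with a partite representation satisfies
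$\La(n,P)=(1+o(1))\nchn$.
\end{theorem}

The conjecture of Bukh, Griggs and Lu, which was made for all heights, is
now known to be false. Ellis, Ivan and Leader \cite{EIL} disproved it for
Boolean lattices of dimension at least $4$, and Tompkins \cite{Tom}
disproved it for the diamond. Gerbner and Patk\'os found a counterexample
of height $2$; see \cite[Section 1]{Tom}. These examples leave open how far
Lu's condition is from being necessary.

A non-partite hypergraph can have an incidence poset with a partite
representation. Odd cycles of length at least $7$ do, and this is how Lu
settled the corresponding crowns. We show that such exceptions disappear
under blow-up, and that a complete answer can then be given. The {\em
blow-up} $H(t)$ has vertex set $V(H)\times[t]$. Its edges are the sets
$\{(v,z_v)\colon v\in e\}$, where $e\in E(H)$ and $z\in[t]^e$.

\begin{definition}
Two edges $e,e'$ of a $k$-graph $H$ are {\em adjacent} if
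$|e\cap e'|=k-1$. In this case let $\sigma_{e,e'}\colon e\to e'$ be the
bijection fixing each vertex of $e\cap e'$. A {\em tight walk} is a
sequence $e_0,\ldots,e_m$ of edges in which consecutive edges are adjacent.
It induces the bijection
$\sigma_{e_{m-1},e_m}\circ\cdots\circ\sigma_{e_0,e_1}$ from $e_0$ to $e_m$.
We call $H$ {\em twisted} if some tight walk with $e_m=e_0$ induces a
permutation other than the identity.
\end{definition}

These permutations are the projectivities studied by Joswig \cite{Jos}. To
test the condition, form a graph on the pairs $(e,v)$ with $v\in e$, joining
$(e,v)$ to $(e',\sigma_{e,e'}(v))$ whenever $e,e'$ are adjacent. Then $H$
is twisted exactly when some component contains two pairs with the same
edge. This takes polynomial time.

Put $\varphi_j=\prod_{i=1}^j(1-2^{-i})$ for $0\le j\le\infty$, and
\[
\vartheta=1+\varphi_\infty\sum_{c=1}^\infty
\frac{2^{-c^2}}{\varphi_{c-1}^2}=1.2206\ldots .
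\]
Our main theorem is the following dichotomy. Its constant depends neither
on the hypergraph nor on the uniformity.

\begin{theorem}\label{main}
Let $H$ be a $k$-graph, let $t\ge3$, and put $P=P(H(t))$.
\begin{enumerate}
\item If $H$ is not twisted, then $P$ has a partite representation and
$\La(n,P)=(1+o(1))\nchn$.
\item If $H$ is twisted, then $\La(n,P)\ge(\vartheta-o(1))\nchn$.
\end{enumerate}
In particular, $\La(n,P)=(1+o(1))\nchn$ if and only if $P$ has a partite
representation.
\end{theorem}

A $k$-partite $k$-graph is not twisted, since every $\sigma_{e,e'}$
preserves the parts. Going once around a tight $k$-uniform cycle of length
$m>k$ rotates the first edge by $m$ places. Such a cycle is therefore
twisted exactly when $k\nmid m$. For $k=2$ we obtain a converse to the
result of Griggs and Lu.

\begin{corollary}
For a graph $G$ and $t\ge3$, we have $\La(n,P(G(t)))=(1+o(1))\nchn$ if and
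only if $G$ is bipartite.
\end{corollary}

Thus Lu's theorem on the crowns $P(C_m)$, with $m\ge7$ odd, fails for every
one of the posets $P(C_m(3))$.

Our second theorem shows that, unless ${\rm P}={\rm NP}$, no efficiently
checkable criterion covers all posets of height $2$. Even the two ends of
\eqref{eq:range} cannot be separated efficiently.

\begin{theorem}\label{hard}
From a graph $G$ one can construct in polynomial time a poset $P_G$ of
height $2$ with the following properties.
\begin{enumerate}
\item If $G$ is $3$-colorable, then $P_G$ has a partite representation and
$\La(n,P_G)=(1+o(1))\nchn$.
\item Otherwise $P_G$ has no copy in two consecutive levels of a Boolean
lattice, and $\La(n,P_G)=(2+o(1))\nchn$.
\end{enumerate}
Hence it is NP-hard to distinguish these two asymptotic values.
\end{theorem}

These results fall short of a classification of all posets of height $2$.
In particular, they do not decide the crown $\Oh_{10}$, and we do not know
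whether $\vartheta$ is the best constant in Theorem \ref{main}.

Section 2 states a consequence for hypercubes and proves two lemmas on
families in two consecutive levels. Theorem \ref{main} is proved in
Section 3, and Theorem \ref{hard} in Section 4.

\section{Families in two consecutive levels}

\subsection{The related problem on hypercubes}

For a graph $\Gamma$, let $\pi(\Gamma,Q_n)$ be the limit, as $n\to\infty$,
of the largest proportion of the edges of the hypercube $Q_n$ in a
$\Gamma$-free subgraph. Conlon \cite{Conlon} proved that
$\pi(\Gamma,Q_n)=0$ if $\Gamma$ is the Hasse diagram of a poset with a
partite representation, and asked about the converse. Axenovich \cite{Axe}
showed that the converse fails in general, and Zhu \cite{Zhu} found a wider
sufficient condition. For our posets the converse does hold.

\begin{theorem}\label{cube}
Let $H$ be a $k$-graph, let $t\ge3$, and let $\Gamma$ be the Hasse diagram
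of $P(H(t))$. Then $\pi(\Gamma,Q_n)=0$ if $H$ is not twisted, and
$\pi(\Gamma,Q_n)\ge\frac1{98}$ if $H$ is twisted.
\end{theorem}

The proof is at the end of Section 3.

\subsection{A rigidity lemma}

A poset usually has many different copies in two levels. The next lemma
controls all of them, and it is used in both of our main proofs. Related
statements on embeddings of subdivided graphs appear in \cite{AMW,AP}.

\begin{lemma}\label{rigid}
Let $A,A',C_1,C_2,C_3$ be distinct $(r-1)$-sets, and let
$B_1,B_2,B_3,B_1',B_2',B_3'$ be distinct $r$-sets. Suppose that
\[
A\subset B_i,\qquad A'\subset B_i',\qquad C_i\subseteq B_i\cap B_i'
\qquad(i=1,2,3).
\]
Then $B_i\setminus A=B_i'\setminus A'$ for $i=1,2,3$.
\end{lemma}

\noindent{\bf Proof:} Write $B_i=A\cup\{x_i\}$ and $B_i'=A'\cup\{x_i'\}$.
Since $C_i\ne A$, we have $x_i\in C_i\subset B_i'$. Likewise
$x_i'\in B_i$. So for each $i$,
\begin{equation}\label{eq:alt}
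x_i=x_i',\qquad\mbox{or else}\qquad
x_i\in A'\setminus A\ \mbox{ and }\ x_i'\in A\setminus A'.
\end{equation}
Each of $A,A'$ misses just one element of $C_1$, so $|A'\setminus A|\le2$.
As $x_1,x_2,x_3$ are distinct, some $j$ has $x_j=x_j'$. Then
$C_j\setminus\{x_j\}\subseteq A\cap A'$, and so $|A\cup A'|=r$. The second
alternative in \eqref{eq:alt} would now give $B_i=A\cup A'=B_i'$. Hence the
first alternative holds for every $i$. \hfill$\square$

\subsection{A family defined by linear algebra}

Let $1\le r\le n$, and choose vectors $\bw,\ba_1,\ldots,\ba_n$ in
$\mathbb F_2^r$. For $S\subseteq[n]$, let $\langle S\rangle$ be the span of
$\{\ba_x\colon x\in S\}$. Define
\begin{equation}\label{eq:F}
\F_r=\left\{A\in\binom{[n]}{r-1}\colon \bw\notin\langle A\rangle\right\}
\cup\left\{B\in\binom{[n]}{r}\colon \bw\in\langle B\rangle\right\}.
\end{equation}

Labeling the ground set by vectors over a finite field is the idea of
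Ellis, Ivan and Leader \cite{EIL}. Grebennikov and Marciano \cite{GM} added
a distinguished vector over $\mathbb F_2$ to obtain dense hexagon-free
induced subgraphs of a layer, and Tompkins \cite{Tom} combined rank
conditions on several levels to beat the middle levels. The condition
$\bw\in\langle S\rangle$ is a monotone span program in the sense of
Karchmer and Wigderson \cite{KW}. Its monotonicity is what makes $\F_r$
larger than one level.

\begin{lemma}\label{size}
Choose the $n+1$ vectors independently and uniformly at random. Fix
$A\subset B$ with $|A|=r-1$ and $|B|=r$, and let $p_r$ be the probability
that both sets belong to $\F_r$. Then
\[
\Pr(A\in\F_r)+\Pr(B\in\F_r)=1+p_r.
\]
Moreover, $p_r>\frac17$ for all $r$, and $p_r\to\vartheta-1$ as
$r\to\infty$.
\end{lemma}

\noindent{\bf Proof:} Since $\langle A\rangle\subseteq\langle B\rangle$, at
least one of $A,B$ always belongs to $\F_r$. This gives the identity.

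There are $2^{s(r-s)}\varphi_r/(\varphi_s\varphi_{r-s})$ subspaces of
dimension $s$ in $\mathbb F_2^r$. For $s\le r-1$, each is spanned by
exactly $2^{s(r-1)}\varphi_{r-1}/\varphi_{r-1-s}$ sequences of $r-1$
vectors. Therefore, for $1\le c\le r$,
\[
\Pr(\dim\langle A\rangle=r-c)=2^{-c(c-1)}
\frac{\varphi_r\varphi_{r-1}}{\varphi_{r-c}\varphi_c\varphi_{c-1}}.
\]
Condition on this event. The space $\langle B\rangle$ is larger than
$\langle A\rangle$ with probability $1-2^{-c}$. If it is, then $\bw$ lies
in $\langle B\rangle\setminus\langle A\rangle$ with probability $2^{-c}$.
Hence
\[
p_r=\sum_{c=1}^r\frac{2^{-c^2}}{\varphi_{c-1}^2}\cdot
\frac{\varphi_r\varphi_{r-1}}{\varphi_{r-c}}.
\]
Every $\varphi_j$ lies between $\varphi_\infty=0.2887\ldots$ and $1$. So
the first term is $\varphi_r/2>\frac17$, and the limit follows by dominated
convergence. \hfill$\square$

\section{Proof of the main theorem}

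The following lemma is the heart of the proof.

\begin{lemma}\label{free}
If $H$ is twisted and $t\ge3$, then $\F_r$ is $P(H(t))$-free, for every $r$
and every choice of the vectors in \eqref{eq:F}.
\end{lemma}

\noindent{\bf Proof:} Suppose that $\psi$ is a copy of $P(H(t))$ in $\F_r$.
It maps the edges to $r$-sets and their $(k-1)$-subsets to $(r-1)$-sets.
We identify $v\in V(H)$ with $(v,1)$, so that $H\subseteq H(t)$.

For $e\in E(H)$ and $v\in e$, let $d_e(v)$ be the unique element of
$\psi(e)\setminus\psi(e\setminus\{v\})$. For fixed $e$ these $k$ elements
are distinct, because $\psi$ is injective. Put
\[
R_e=\psi(e)\setminus\{d_e(v)\colon v\in e\}.
\]

\medskip
\noindent{\bf Claim a:} If $e,e'$ are adjacent, then $d_e(v)=d_{e'}(v)$ for
all $v\in e\cap e'$, and $R_e=R_{e'}$.

Let $f=e\cap e'$ and $v\in f$. For a set $g\subseteq V(H)$ containing $v$,
let $g^i$ be obtained from $g$ by replacing $v$ with $(v,i)$. Apply Lemma
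\ref{rigid} to
\begin{gather*}
A=\psi(e\setminus\{v\}),\qquad A'=\psi(e'\setminus\{v\}),\\
B_i=\psi(e^i),\qquad B_i'=\psi((e')^i),\qquad C_i=\psi(f^i).
\end{gather*}
These are the images of eleven distinct elements of $P(H(t))$. The case
$i=1$ of the lemma gives $d_e(v)=d_{e'}(v)$. It follows that both $R_e$ and
$R_{e'}$ equal $\psi(f)\setminus\{d_e(v)\colon v\in f\}$. This proves
Claim (a).

\medskip
Now take a closed tight walk $e_0,\ldots,e_m=e_0$ inducing a permutation
$\sigma\ne{\rm id}$. By Claim (a), all edges $e$ of the walk have the same
set $R_e=R$. For such an edge and $v\in e$, let $\chi_e(v)$ be the class of
$\ba_{d_e(v)}$ in the quotient $\mathbb F_2^r/\langle R\rangle$. Let
$\bar\bw$ be the class of $\bw$.

\medskip
\noindent{\bf Claim b:} For every edge $e$ of the walk, $\chi_e$ is
injective and
\begin{equation}\label{eq:sum}
\sum_{v\in e}\chi_e(v)=\bar\bw .
\end{equation}

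Since $\psi(e)\in\F_r$, we can write $\bw=\sum_{x\in\psi(e)}\lambda_x\ba_x$.
For each $v\in e$, the set $\psi(e)\setminus\{d_e(v)\}$ belongs to $\F_r$,
so its span does not contain $\bw$. Hence $\lambda_{d_e(v)}\ne0$. Over
$\mathbb F_2$ this means $\lambda_{d_e(v)}=1$, and \eqref{eq:sum} follows.
If $\chi_e(v)=\chi_e(v')$ for some $v'\ne v$, then deleting $d_e(v)$ from
$\psi(e)$ would not change the span, a contradiction. This proves
Claim (b).

\medskip
Let $e=f\cup\{u\}$ and $e'=f\cup\{u'\}$ be consecutive edges of the walk.
By Claim (a), $\chi_e$ and $\chi_{e'}$ agree on $f$. Comparing the two
instances of \eqref{eq:sum} then gives $\chi_e(u)=\chi_{e'}(u')$. Thus
$\chi_{e'}\circ\sigma_{e,e'}=\chi_e$. Following the whole walk, we get
$\chi_{e_0}\circ\sigma=\chi_{e_0}$. Since $\chi_{e_0}$ is injective,
$\sigma$ is the identity, a contradiction. \hfill$\square$

\bigskip
\noindent{\bf Proof of Theorem \ref{main}:} Suppose first that $H$ is
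twisted, and take $r=\lfloor n/2\rfloor$. By Lemma \ref{size}, the expected
size of $\F_r$ is at least
\[
(1+p_r)\binom n{r-1}=(\vartheta-o(1))\nchn .
\]
Some choice of the vectors gives a family at least this large, and it is
$P$-free by Lemma \ref{free}.

Now suppose that $H$ is not twisted. Tight walks divide $E(H)$ into
components. In each component choose an edge $e_0$ and a bijection
$c_{e_0}\colon e_0\to[k]$. For any other edge $e$ of the component, put
$c_e=c_{e_0}\circ\sigma$, where $\sigma\colon e\to e_0$ is induced by a
tight walk. The choice of the walk does not matter, since $H$ is not
twisted. In particular, $c_e$ and $c_{e'}$ agree on $e\cap e'$ whenever
$e,e'$ are adjacent.

Given $X\in P$, choose an edge $e$ of $H$ containing the projection of $X$
to $V(H)$, and put
\[
\Phi(X)=\{(v,z,c_e(v))\colon (v,z)\in X\}\subseteq V(H)\times[t]\times[k].
\]
Any two possible choices of $e$ are adjacent, so $\Phi$ is well defined. It
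preserves inclusion, and it is injective because $X$ can be read off from
$\Phi(X)$. The images of the edges of $H(t)$ form a $k$-partite $k$-graph,
with parts given by the last coordinate. So $P$ has a partite
representation, and Theorem \ref{lu} gives $\La(n,P)=(1+o(1))\nchn$.

The final assertion follows from the two cases and Theorem \ref{lu}.
\hfill$\square$

\bigskip
\noindent{\bf Proof of Theorem \ref{cube}:} If $H$ is not twisted, apply
Conlon's theorem to the representation just constructed.

Suppose that $H$ is twisted. Keeping only the edges of one suitable closed
tight walk, we may assume that $\Gamma$ is connected. For each odd
$r\le n$, take independent random families $\F_r$ and $\F'_{n-r+1}$ of the
form \eqref{eq:F}. Keep an edge $AB$ of $Q_n$ with $|A|=r-1$ and $|B|=r$ if
\[
A,B\in\F_r\qquad\mbox{and}\qquad
[n]\setminus A,\ [n]\setminus B\in\F'_{n-r+1}.
\]
Edges kept for different odd $r$ are vertex-disjoint, so a copy of $\Gamma$
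would use a single $r$. Depending on which vertex class of $\Gamma$ lies in
the upper level, it would give a copy of $P(H(t))$ in $\F_r$ or, after
taking complements, in $\F'_{n-r+1}$. Lemma \ref{free} excludes both.

For $n\ge2$, the odd values of $r$ account for half of the edges of $Q_n$.
By Lemma \ref{size}, each such edge is kept with probability
$p_rp_{n-r+1}>\frac1{49}$. Hence $\pi(\Gamma,Q_n)\ge\frac1{98}$.
\hfill$\square$

\section{Proof of the hardness theorem}

We describe $P_G$ by its {\em points} and {\em lines}. The points are the
maximal elements. Each line is a set of two or three points, and in the
poset it lies below exactly those points. A line with three points is
{\em long}, and its points are ordered as $(p_0,p_1,p_2)$.

We may assume that $G$ has no isolated vertices. Some long lines receive
labels from the disjoint union $V(G)\cup E(G)\cup\{a_1,a_2,a_3,s\}$. The
poset has three kinds of pieces.

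\begin{itemize}
\item {\em The palette.} Its points are the elements of $\{0,1,2\}^3$. Its
lines are the $27$ axis-parallel triples, each ordered by its varying
coordinate. The lines in direction $j$ have label $a_j$.

\item {\em A ring for each edge $e=uv$ of $G$.} It has sixteen new points
$q_0,\ldots,q_7$ and $q_1',\ldots,q_8'$, and we put $q_8=q_0$. For
$i=1,2,3,4$ it has the long lines $(q_{i-1},q_i,q_i')$, labeled
$a_1,a_2,a_3,s$ respectively. For $i=5,6,7,8$ it has the long lines
$(q_i,q_{i-1},q_i')$, labeled $u,v,e,s$ respectively.

\item {\em A tube for each pair of distinct lines $\ell,\ell'$ with the
same label.} Note that $\ell$ and $\ell'$ are disjoint. Put $\ell_0=\ell$
and $\ell_{10}=\ell'$, and add unlabeled long lines $\ell_1,\ldots,\ell_9$
on $27$ new points. For $1\le j\le10$, add three two-point lines joining
the corresponding points of $\ell_{j-1}$ and $\ell_j$.
\end{itemize}

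The resulting poset has $O(|E(G)|^2)$ elements and can be constructed in
polynomial time.

\begin{lemma}\label{sound}
If $P_G$ has a copy in two consecutive levels of $2^{[n]}$, then $G$ is
$3$-colorable.
\end{lemma}

\noindent{\bf Proof:} A copy $\psi$ maps the points to the upper level and
the lines to the lower level. For a long line $\ell=(p_0,p_1,p_2)$, let
$d_i(\ell)$ be the element of $\psi(p_i)\setminus\psi(\ell)$. By Lemma
\ref{rigid}, consecutive long lines of a tube have the same $d_0,d_1,d_2$.
So for labeled lines these elements depend only on the label $\lambda$, and
we write them as $d_i(\lambda)$. Let $\delta(\lambda)\in\mathbb Z^n$ be the
vector with entry $1$ at $d_1(\lambda)$, entry $-1$ at $d_0(\lambda)$, and
zeros elsewhere. It is the change in the characteristic vector on passing
from $\psi(p_0)$ to $\psi(p_1)$.

The three palette lines through $(1,1,1)$ have distinct images, so
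\[
D=\{d_1(a_1),d_1(a_2),d_1(a_3)\}
\]
has three elements. The lines through $(0,0,0)$ show that $\psi(0,0,0)$
contains every $d_0(a_j)$ and no $d_1(a_j)$. Hence
$\delta(a_1)+\delta(a_2)+\delta(a_3)$ has entry $1$ at each element of $D$.

Going around the ring of $e=uv$, and cancelling $\delta(s)$, we get
\[
\delta(u)+\delta(v)+\delta(e)=\delta(a_1)+\delta(a_2)+\delta(a_3).
\]
Each vector on the left has only one positive entry. Therefore
$\{d_1(u),d_1(v),d_1(e)\}=D$. So $v\mapsto d_1(v)$ is a proper coloring of
$G$ with colors in $D$. \hfill$\square$

\begin{lemma}\label{complete}
If $G$ is $3$-colorable, then $P_G$ has a partite representation.
\end{lemma}

\noindent{\bf Proof:} It is enough to place the points injectively in a
grid $\Sigma^k$ so that the lines lie on distinct axis-parallel lines of
the grid. Indeed, we can then represent a point $x$ by the $k$-set
$\{(j,x_j)\colon j\in[k]\}$, and a line in direction $j$ by the set obtained
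from any of its points by dropping the $j$th pair. The $k$-sets form a
$k$-partite hypergraph.

Let $c\colon V(G)\to[3]$ be a proper coloring. For $e=uv$, let $c(e)$ be
the color different from $c(u)$ and $c(v)$. Put $c(a_j)=j$ and $c(s)=4$.
We use the alphabet $\Sigma=\{0,1,2,*\}\cup E(G)$, the coordinates
$1,\ldots,5$, and one further coordinate for each tube. All tube
coordinates are $0$ on the palette and on the rings.

Place the palette point $(x_1,x_2,x_3)$ at $(x_1,x_2,x_3,0,0)$. On the ring
of $e=uv$, the fifth coordinate is $e$. The first four coordinates of
$q_0,\ldots,q_4$ are
\[
0000,\quad 1000,\quad 1100,\quad 1110,\quad 1111 .
\]
Obtain $q_5,q_6,q_7$ by resetting the coordinates $c(u),c(v),c(e)$ to $0$,
in this order. This gives a cycle on eight distinct points of $\{0,1\}^4$.
Obtain $q_i'$ from $q_i$ by putting $2$ in the coordinate where $q_{i-1}$
and $q_i$ differ. The points placed so far are distinct, and the labeled
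lines lie on distinct grid lines. A line $(p_0,p_1,p_2)$ with label
$\lambda$ has direction $c(\lambda)$, and $p_i$ has entry $i$ in that
coordinate.

It remains to place a tube $\tau$ between lines $\ell,\ell'$ with label
$\lambda$. Let $j_1<j_2<j_3<j_4$ be the elements of
$[5]\setminus\{c(\lambda)\}$. Move the three points of $\ell$ together, in
ten steps:
\begin{itemize}
\item change the coordinate $\tau$ from $0$ to $1$;
\item change the coordinates $j_1,j_2,j_3,j_4$ to $*$, in this order;
\item change the coordinates $j_1,j_2,j_3,j_4$ to their values on $\ell'$,
in this order;
\item change the coordinate $\tau$ back to $0$.
\end{itemize}
Place $\ell_1,\ldots,\ell_9$ at the nine intermediate positions. Their
points are the only ones whose coordinate $\tau$ is $1$. Two of these
positions have the same set of starred coordinates only if they are
$\ell_1$ and $\ell_9$, and those are disjoint because $\ell$ and $\ell'$
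are. So all points are distinct, and the long lines lie on distinct grid
lines.

The six two-point lines of the first and last steps have direction $\tau$,
and they pass through six different points whose coordinate $\tau$ is $0$.
Every other two-point line of the tube has some direction $j_m$, and its
coordinate $\tau$ is $1$. The direction $j_m$ is used in two steps. In one
of them the other starred coordinates are $j_1,\ldots,j_{m-1}$, and in the
other they are $j_{m+1},\ldots,j_4$. These two sets differ. Finally, the
three lines of any one step differ in the coordinate $c(\lambda)$. Hence
all lines of $P_G$ lie on distinct grid lines. \hfill$\square$

\bigskip
\noindent{\bf Proof of Theorem \ref{hard}:} Part 1 follows from Lemma
\ref{complete} and Theorem \ref{lu}. If $G$ is not $3$-colorable, then the
union of the two middle levels is $P_G$-free by Lemma \ref{sound}. Together
with \eqref{eq:range}, this proves part 2. The last statement follows
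because $3$-colorability is NP-complete \cite{GJS}. \hfill$\square$

\end{document}
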